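\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ov}{\overline{\Omega}}
\newcommand{\UU}{\mathbf{U}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\sca}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\spt}{supp}
\DeclareMathOperator*{\argmin}{argmin}

\begin{document}

\title[A short convergence proof for a crowd motion model]
{A short convergence proof for\\ a crowd motion model with an exit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A crowd whose density may not exceed $1$ is considered, in a convex room with
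an exit. Maury, Roudneff-Chupin and Santambrogio proved that the corresponding
minimizing movement scheme converges to a motion whose velocity is the
projection of the desired one onto the feasible cone. A short proof of this
theorem is given here, the same whether or not there is an exit. The pressure
is the Kantorovich potential of a single transport problem, in which the empty
space is transported together with the crowd. It satisfies an inequality
which makes the discrete velocities converge strongly, so that the limit can be
identified at fixed time.
\end{abstract}

\maketitle

\section{Introduction}

In the hard congestion model of Maury, Roudneff-Chupin and Santambrogio
\cite{MRS}, a crowd of density $\rho\le1$ tries to follow a field
$\UU=-\nabla D$, and actually moves according to
\begin{equation}\label{model}
\partial_t\rho+\nabla\cdot(\rho\uu)=0,\qquad \uu=P_{C_\rho}\UU,
\end{equation}
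where the cone $C_\rho$ consists of the fields which do not compress the
saturated zone. Those who reach the exit are stored there, with no bound on
their density. The main result of \cite{MRS} (Theorem 2.4 there) states that the
scheme of Jordan, Kinderlehrer and Otto \cite{JKO} converges to a solution
of~\eqref{model}.

The original proof has three delicate parts. A discrete pressure is built by
perturbing the minimizer, which calls for uniqueness of Kantorovich potentials,
an approximation by positive densities and a selection among minimizers. The
continuity equation comes from comparing two interpolations of the densities
and three of the momenta. Finally, the relation $p(1-\rho)=0$ is carried to the
limit by averaging over short time intervals. With an exit, the feasible set is
not geodesically convex, and this last part requires a new length distance,
whose continuity is proved on a cube and then transferred to the room by a
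theorem of Dacorogna--Moser type.

The model has since been extended in many directions (see \cite{MRSV} and the
survey \cite{San}). The more recent convergence proofs that we know of concern
closed rooms. The perturbative construction of the pressure is used by Kim,
Mellet and Wu \cite{KMW}, and the time averages by Leclerc, M\'erigot,
Santambrogio and Stra \cite{LMSS}. Hraivoronska and Santambrogio \cite{HS} treat
a fully discrete scheme through an energy dissipation inequality, with
variational and geodesic interpolations.

The proof below uses none of these constructions. It rests on three
observations.
\begin{enumerate}
\item If the unused capacity of the room and of the exit is filled from a
fictitious point at no cost, one step of the scheme becomes an ordinary
transport problem. Its potential is the pressure, and it already satisfies the
condition on the exit.
\item Nobody leaves the exit. The people who are still in the room after a step
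thus come from a density bounded by $1$, and this bounds the pressure gradient
at \emph{every} time. Moreover, each person exits at most once, so that the exit
only creates an error $O(\sqrt\tau)$ in the continuity equation.
\item With a bound at every time, the relation $p(1-\rho)=0$ passes to the limit
at fixed time, by Rellich's theorem.
\end{enumerate}

Several ingredients are borrowed. The fictitious point is the device of
Caffarelli and McCann \cite{CM} for partial transport, whose link with density
constraints is well known (see e.g.\ \cite{LMSS}). In a closed room, our
pressure inequality is a case of a lemma of Di~Marino and M\'esz\'aros
\cite[Lemma 2.1]{DM}, whose argument we follow. Kim, Mellet and Wu
\cite[Proposition 1.4]{KMW} used such an inequality to prove strong convergence
of the pressure gradients, as a complement to their existence theorem; here
strong convergence is what gives existence. The Taylor expansion in
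Lemma~\ref{lem:cont} goes back to \cite{JKO}, and the weak--strong argument in
Lemma~\ref{lem:closed} is standard. The idea of Step~2 is from \cite{MRS}, with
the exceptional times handled as in \cite{DM,HS}.

Section~\ref{sec:model} describes the setting and states the theorem, which is
proved in Section~\ref{sec:proof}. Section~\ref{sec:comments} comments on the
hypotheses and on uniqueness.

\section{The model and its time discretization}\label{sec:model}

\subsection{Feasible densities and velocities}

Let $\Omega\subset\R^d$ be a bounded convex open set. The exit is a closed set
$\Gamma\subset\partial\Omega$, possibly empty. We write $\sca{\cdot}{\cdot}$ and
$\|\cdot\|$ for the scalar product and the norm of $L^2(\Omega)^d$.

The feasible set $K$ consists of the probability measures on $\Ov$ of the form
$\rho=\rho_\Omega\,dx+\rho_{out}$, where $0\le\rho_\Omega\le1$ in $\Omega$ and
$\rho_{out}$ is concentrated on $\Gamma$. Equivalently, $\rho$ is bounded by the
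Lebesgue measure on the relatively open set $\Ov\setminus\Gamma$. Hence $K$ is
compact for the narrow convergence, which is metrized by the Wasserstein
distance $W_2$. Testing against $C_c(\Omega)$, we also see that
\begin{equation}\label{weakstar}
\rho_n\to\rho\ \text{ in }K\quad\Longrightarrow\quad
(\rho_n)_\Omega\rightharpoonup\rho_\Omega\ \text{ weakly-$*$ in }L^\infty(\Omega).
\end{equation}

Let $V$ be the space of $H^1$ functions which vanish on the exit, that is, the
closure in $H^1(\Omega)$ of the Lipschitz functions equal to $0$ on $\Gamma$. The
cones of pressures and of feasible velocities are
\begin{align*}
H^1_\rho&=\{q\in V:\ q\ge0,\ \ q\,(1-\rho_\Omega)=0\ \text{ a.e.}\},\\
C_\rho&=\{\ww\in L^2(\Omega)^d:\ \sca{\ww}{\nabla q}\le0\ \text{ for all }q\in H^1_\rho\},
\end{align*}
and $P_{C_\rho}$ is the $L^2$ projection onto $C_\rho$. Since $\nabla q=0$ a.e.\
on $[q=0]$,
\begin{equation}\label{saturated}
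\rho_\Omega\nabla q=\nabla q\qquad\text{for all }q\in H^1_\rho .
\end{equation}
Velocities are set to zero on $\Gamma$, so that $\rho\uu$ stands for
$\rho_\Omega\uu\,dx$. The continuity equation with initial datum $\rho^0$ means
that, for all $\varphi\in C^\infty_c([0,\infty[\,\times\R^d)$,
\begin{equation}\label{weakform}
\int_0^\infty\!\!\int_{\Ov}(\partial_t\varphi+\nabla\varphi\cdot\uu)\,d\rho(t)\,dt
+\int_{\Ov}\varphi(0,\cdot)\,d\rho^0=0 .
\end{equation}

\subsection{The minimizing movement scheme}

Let $D$ be Lipschitz on $\Ov$, and $\UU=-\nabla D$. As in
\cite[Section 2.2]{MRS}, $D$ is assumed to take its minimal value at every point
of $\Gamma$. We normalize $\min_{\Ov}D=0$ and set $J(\rho)=\int D\,d\rho$. Given
$\rho^0\in K$ and $\tau>0$, put $\rho^0_\tau=\rho^0$ and choose, for $k\geq 1$,
\begin{equation}\label{scheme}
\rho^k_\tau\in\argmin_{\rho\in K}\Big\{J(\rho)+\frac1{2\tau}W_2^2(\rho,\rho^{k-1}_\tau)\Big\}.
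\end{equation}
Minimizers exist by compactness, and any of them may be chosen.

Let $\gamma^k_\tau$ be an optimal plan between $\rho^{k-1}_\tau$ (variable $x$)
and $\rho^k_\tau$ (variable $y$). Its restriction to $[y\in\Omega]$ is carried by
a graph $x=\bt^k_\tau(y)$, as Lemma~\ref{lem:step}(ii) will show. The map
$\bt^k_\tau$ does not depend on the plan, because the mean of two optimal plans
is optimal. The discrete velocity and momentum are, in $\Omega$,
\[
\vv^k_\tau(y)=\frac{y-\bt^k_\tau(y)}{\tau},\qquad
\EE^k_\tau=(\rho^k_\tau)_\Omega\,\vv^k_\tau .
\]
We only use piecewise constant interpolations: $\rho_\tau(0)=\rho^0$ and
$\rho_\tau(t)=\rho^k_\tau$ for $t\in\,](k-1)\tau,k\tau]$, and likewise for the
other discrete quantities.

\subsection{Statement of the result}

\begin{theorem}\label{main}
Let $\Omega$, $\Gamma$ and $D$ be as above, and $\rho^0\in K$. From any sequence
of time steps tending to $0$ one can extract a subsequence $(\tau_n)$, and find a
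continuous curve $\rho:[0,\infty[\,\to K$ and a field
$\uu\in L^\infty(0,\infty;L^2(\Omega)^d)$, such that, in the narrow sense,
\[
\rho_{\tau_n}(t)\to\rho(t)\ \text{ for every }t,\qquad
\EE_{\tau_n}(t)\to\rho(t)\uu(t)\ \text{ for a.e. }t,
\]
and
\[
\left\{\begin{array}{l}
\partial_t\rho+\nabla\cdot(\rho\uu)=0,\\[2pt]
\uu(t)=P_{C_{\rho(t)}}\UU\quad\text{for a.e. }t,\\[2pt]
\rho(0)=\rho^0 .
\end{array}\right.
\]
\end{theorem}

\begin{remark}
A real-valued $\lambda$-convex function on $\R^d$ is locally Lipschitz, so the
potentials of \cite[Theorem 2.4]{MRS} are covered. Three points are left
implicit in that statement. First, convergence holds up to extraction: the limit
is obtained there by compactness, and its uniqueness is left open
\cite[Remark 2.5]{MRS}. Second, $\rho^0$ is feasible, which is necessary because
$K$ is closed. Third, the condition $q_{|\Gamma}=0$ has to be given a meaning,
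and $q\in V$ is the usual one. It amounts to the vanishing of the trace
quasi-everywhere on $\Gamma$, or simply $\mathcal H^{d-1}$-a.e.\ when $\Gamma$ is
$(d-1)$-Ahlfors regular, as an ordinary door is \cite[Theorem 2.1]{ET}. These
characterizations are not used below.
\end{remark}

\section{Convergence in a domain with or without exit}\label{sec:proof}

\subsection{Preliminary lemmas}

We need two textbook results on optimal transport. In both, $\alpha$ and $\beta$
are finite positive measures with the same mass.

\smallskip\noindent
\emph{Kantorovich duality} (\cite[Proposition 1.11 and Theorem 1.39]{OTAM}). Let
$\alpha,\beta$ be defined on compact metric spaces $X,Y$, and let
$c\in C(X\times Y)$. There exists $\phi\in C(X)$ such that, with
$\psi(y)=\min_{x\in X}\{c(x,y)-\phi(x)\}$, the equality $\phi(x)+\psi(y)=c(x,y)$
holds on the support of every plan from $\alpha$ to $\beta$ which is optimal
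for~$c$.

\smallskip\noindent
\emph{McCann's density bound} (\cite{McC}; see also \cite[Corollary 19.5]{Vil}).
Let $\alpha,\beta$ have compact support in $\R^d$ and densities at most $1$, and
let $\gamma$ be an optimal plan between them for the cost $|x-y|^2$. For
$s\in[0,1]$, the image of $\gamma$ under $(x,y)\mapsto y+s(x-y)$ has density at
most~$1$.

\smallskip
In the first two lemmas $\tau$ and $k$ are fixed, and we write
$\mu=\rho^{k-1}_\tau$, $\nu=\rho^k_\tau$, $\gamma=\gamma^k_\tau$.

\begin{lemma}[Construction of the pressure]\label{lem:pressure}
There is a Lipschitz function $p=p^k_\tau\in H^1_\nu$, equal to $0$ on $\Gamma$,
such that
\begin{equation}\label{selfish}
y\in\argmin_{z\in\Ov}\Big\{D(z)+p(z)+\frac{|x-z|^2}{2\tau}\Big\}
\qquad\text{for all }(x,y)\in\spt\gamma .
\end{equation}
\end{lemma}

\begin{proof}
Take a finite positive measure $\sigma$ whose support is $\Gamma$ ($\sigma=0$ if
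$\Gamma=\emptyset$), and define the unused capacity as
$h=(1-\nu_\Omega)\,dx_{|\Omega}+\sigma$. On $\Ov\setminus\Gamma$ the measure
$\nu+h$ is the Lebesgue measure, so every probability measure $\nu'\le\nu+h$
belongs to $K$.

Add an isolated point $*$ to $\Ov$, and define on $(\Ov\cup\{*\})\times\Ov$ the
cost
\[
c(x,y)=D(y)+\frac{|x-y|^2}{2\tau}\quad(x\in\Ov),\qquad c(*,y)=0 .
\]
The plan $\hat\gamma=\gamma+\delta_*\otimes h$ costs
$J(\nu)+W_2^2(\mu,\nu)/2\tau$. Any other plan with the same marginals, once
restricted to $\Ov\times\Ov$, sends $\mu$ to a probability measure
$\nu'\le\nu+h$, and thus costs at least $J(\nu')+W_2^2(\mu,\nu')/2\tau$. Since
$\nu'\in K$, \eqref{scheme} shows that $\hat\gamma$ is optimal.

Let $\phi,\psi$ be given by Kantorovich duality, and set $p=-\psi-\phi(*)$. This
function is Lipschitz, because the $c(x,\cdot)$ are uniformly Lipschitz. We have
\[
c(x,z)+p(z)\ge\phi(x)-\phi(*)\quad\text{for all }(x,z),
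\quad\text{with equality on }\spt\hat\gamma .
\]
For $x\in\Ov$, this gives \eqref{selfish}. For $x=*$, it says that $p\ge0$, and
that $p=0$ on $\spt h$, hence on $\Gamma$ and a.e.\ on $[\nu_\Omega<1]$.
\end{proof}

\begin{lemma}[Properties of one step]\label{lem:step}
The following hold.
\begin{enumerate}
\item[(i)] If $(x,y)\in\spt\gamma$ and $x\in\Gamma$, then $y=x$.
\item[(ii)] For $\gamma$-a.e.\ $(x,y)$ with $y\in\Omega$, we have
$(y-x)/\tau=\UU(y)-\nabla p(y)$. Therefore
\begin{equation}\label{momentum}
\EE^k_\tau=\nu_\Omega(\UU-\nabla p)=\nu_\Omega\UU-\nabla p .
\end{equation}
\item[(iii)] $\|\nabla p\|^2\le\sca{\UU}{\nabla p}$. In particular
$\|\nabla p\|\le\|\UU\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $x\in\Gamma$, the function minimized in \eqref{selfish} vanishes at $z=x$
and is positive elsewhere.

(ii) Since $\nu$ is absolutely continuous in $\Omega$, the Lipschitz functions
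$D$ and $p$ are differentiable at $\nu$-a.e.\ $y\in\Omega$. The claim is the
first order condition in \eqref{selfish} at such points. The last equality in
\eqref{momentum} is \eqref{saturated}.

(iii) Let $\gamma'$ be the restriction of $\gamma$ to $[y\in\Omega]$. As a
restriction of an optimal plan, it is optimal between its marginals. The second
marginal is $\nu_\Omega\,dx$. The first one is bounded by $\mu$ and, by (i), does
not charge $\Gamma$. Both thus have density at most $1$. By McCann's bound and
the convexity of $\Omega$, for $0<s\le1$,
\[
\int p\big(y+s(x-y)\big)\,d\gamma'\le\int_\Omega p\,dx
=\int_\Omega p\,\nu_\Omega\,dx=\int p(y)\,d\gamma' .
\]
Subtract the last term, divide by $s$ and let $s\to0$. As $p$ is Lipschitz,
dominated convergence gives $\int\nabla p(y)\cdot(y-x)\,d\gamma'\ge0$. By (ii) and
\eqref{saturated}, this reads $\sca{\nabla p}{\UU-\nabla p}\ge0$.
\end{proof}

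Taking $\rho^{k-1}_\tau$ as a competitor in \eqref{scheme} and summing over $k$,
we get the usual estimate
\begin{equation}\label{energy}
\sum_{k\ge1}W_2^2(\rho^{k-1}_\tau,\rho^k_\tau)\le M\tau,\qquad M:=2J(\rho^0).
\end{equation}

\begin{lemma}[Approximate continuity equation]\label{lem:cont}
For $\zeta\in C_c^\infty(\R^d)$ and $N\ge1$,
\[
\Big|\int\zeta\,d(\rho^N_\tau-\rho^0)-\tau\sum_{k=1}^N\sca{\nabla\zeta}{\EE^k_\tau}\Big|
\le\|\nabla^2\zeta\|_\infty M\tau+\|\nabla\zeta\|_\infty\sqrt{M\tau}.
\]
\end{lemma}

\begin{proof}
We split
$\int\zeta\,d(\rho^k_\tau-\rho^{k-1}_\tau)=\int(\zeta(y)-\zeta(x))\,d\gamma^k_\tau$
according to whether $y\in\Omega$ or $y\in\Gamma$. By Taylor's formula at $y$,
the first part differs from $\tau\sca{\nabla\zeta}{\EE^k_\tau}$ by at most
$\|\nabla^2\zeta\|_\infty W_2^2(\rho^{k-1}_\tau,\rho^k_\tau)$, and these errors
are summed by \eqref{energy}.

By Lemma~\ref{lem:step}(i), only the set $A=[x\notin\Gamma,\ y\in\Gamma]$
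contributes to the second part, and
$\gamma^k_\tau(A)=\rho^k_\tau(\Gamma)-\rho^{k-1}_\tau(\Gamma)$. These masses add
up to at most $1$, whence
\[
\sum_k\int_A|x-y|\,d\gamma^k_\tau
\le\Big(\sum_k\gamma^k_\tau(A)\Big)^{1/2}
\Big(\sum_kW_2^2(\rho^{k-1}_\tau,\rho^k_\tau)\Big)^{1/2}\le\sqrt{M\tau}.\qedhere
\]
\end{proof}

\begin{lemma}[Limits of pressures]\label{lem:closed}
Let $\rho_n\to\rho$ in $K$, and let $q_n\in H^1_{\rho_n}$ with $\|\nabla q_n\|$
bounded. Then $\limsup_n\sca{\ww}{\nabla q_n}\le0$ for every $\ww\in C_\rho$.
\end{lemma}

\begin{proof}
If $\rho_\Omega=1$ a.e., then $q_n\in H^1_\rho$ and there is nothing to prove.
Otherwise, set $f_n=1-(\rho_n)_\Omega$ and $f=1-\rho_\Omega$, so that
$\int_\Omega f_n\to\int_\Omega f>0$ by \eqref{weakstar}. The mean value $a_n$ of
$q_n$ satisfies $a_n\int_\Omega f_n=\int_\Omega(a_n-q_n)f_n$, and the right-hand
side is bounded by the Poincar\'e--Wirtinger inequality. Hence $(a_n)$ is
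bounded, and $(q_n)$ is bounded in $H^1(\Omega)$.

Take a subsequence which realizes the upper limit and converges weakly in $V$ to
some $q\ge0$. By Rellich's theorem it converges strongly in $L^2(\Omega)$, so
that $\int_\Omega qf=\lim\int_\Omega q_nf_n=0$. Thus $q\in H^1_\rho$, and the
upper limit is $\sca{\ww}{\nabla q}\le0$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

We write $\rho_n,p_n,\EE_n$ for $\rho_{\tau_n},p_{\tau_n},\EE_{\tau_n}$, and we do
not relabel subsequences.

\subsubsection*{Step 1: extraction of a limit}
By \eqref{energy} and the Cauchy--Schwarz inequality,
\[
W_2^2(\rho_n(s),\rho_n(t))\le M(|t-s|+\tau_n).
\]
Since $K$ is compact, we may assume that $\rho_n(t)$ converges for every rational
$t\geq 0$. The estimate then gives convergence for every $t\ge0$, to a continuous
curve $\rho$ in $K$ with $\rho(0)=\rho^0$. By Lemma~\ref{lem:step}(iii), we may
also assume that $\nabla p_n\rightharpoonup\bg$ weakly-$*$ in
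$L^\infty(0,\infty;L^2(\Omega)^d)$. Set
\[
\uu=\UU-\bg,\qquad \EE=\rho_\Omega\UU-\bg .
\]
By \eqref{momentum}, \eqref{weakstar} and dominated convergence in time,
$\EE_n\rightharpoonup\EE$ in the same sense, and $\|\EE_n(t)\|\le2\|\UU\|$.
Lemma~\ref{lem:cont} with $N=\lceil t/\tau_n\rceil$ therefore gives in the limit
\begin{equation}\label{integrated}
\int\zeta\,d(\rho(t)-\rho^0)=\int_0^t\sca{\nabla\zeta}{\EE(s)}\,ds
\qquad\text{for all }t\ge0,\ \zeta\in C^\infty_c(\R^d).
\end{equation}

\subsubsection*{Step 2: both $\uu$ and $-\uu$ are feasible}
By extension and mollification, \eqref{integrated} holds for every Lipschitz
function $\zeta$ on $\Ov$. If $\zeta=0$ on $\Gamma$, the mass on the exit does not
contribute. By density, we obtain
\begin{equation}\label{inV}
\int_\Omega q\,\big(\rho_\Omega(t)-\rho^0_\Omega\big)\,dx
=\int_0^t\sca{\nabla q}{\EE(s)}\,ds\qquad\text{for all }t\ge0,\ q\in V .
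\end{equation}
Almost every $t>0$ is a Lebesgue point of the map
$s\mapsto\EE(s)\in L^2(\Omega)^d$. Fix such a $t$, and then any
$q\in H^1_{\rho(t)}$. The function $s\mapsto\int_\Omega q\rho_\Omega(s)\,dx$ is
bounded above by $\int_\Omega q\,dx$, and it takes this value at $s=t$. By
\eqref{inV} it is differentiable at $t$, with derivative
$\sca{\nabla q}{\EE(t)}$, which must therefore vanish. By \eqref{saturated}, this
derivative equals $\sca{\nabla q}{\uu(t)}$. Hence
\begin{equation}\label{both}
\pm\uu(t)\in C_{\rho(t)}\qquad\text{for a.e. }t .
\end{equation}

\subsubsection*{Step 3: strong convergence of the pressure gradients}
Expanding the square and using Lemma~\ref{lem:step}(iii), we have at a.e.\ time
\[
\|\nabla p_n-\bg\|^2\le\sca{\UU-2\bg}{\nabla p_n}+\|\bg\|^2
=\sca{\uu}{\nabla p_n}-\sca{\bg}{\nabla p_n-\bg}.
\]
Integrate over $[0,T]$. The integral of the last term tends to $0$ by weak
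convergence. The term $\sca{\uu(t)}{\nabla p_n(t)}$ is uniformly bounded, and its
upper limit is nonpositive for a.e.\ $t$, by \eqref{both} and
Lemma~\ref{lem:closed}. Fatou's lemma gives
$\int_0^T\|\nabla p_n-\bg\|^2\,dt\to0$ for every $T$. After a last (diagonal)
extraction,
\begin{equation}\label{strong}
\nabla p_n(t)\to\bg(t)\quad\text{strongly in }L^2(\Omega)^d,\quad\text{for a.e. }t .
\end{equation}

\subsubsection*{Step 4: identification of the limit}
Fix $t$ such that \eqref{both} and \eqref{strong} hold. Lemma~\ref{lem:closed}
gives $\sca{\bg(t)}{\ww}\le0$ for all $\ww\in C_{\rho(t)}$, and in particular for
$\ww=-\uu(t)$. Since $\bg=\UU-\uu$, adding these two inequalities yields
\[
\sca{\UU-\uu(t)}{\ww-\uu(t)}\le0\qquad\text{for all }\ww\in C_{\rho(t)} .
\]
As $\uu(t)\in C_{\rho(t)}$, this means that $\uu(t)=P_{C_{\rho(t)}}\UU$.

By \eqref{weakstar} and \eqref{strong}, both expressions in \eqref{momentum} pass
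to the limit at time $t$:
\[
\EE_n(t)\rightharpoonup\rho_\Omega(t)\uu(t)=\EE(t)
\qquad\text{weakly in }L^2(\Omega)^d,
\]
hence also narrowly. Finally, multiply \eqref{integrated} by $\eta'(t)$, with
$\eta\in C^\infty_c([0,\infty[)$, and integrate by parts in time. This gives
\eqref{weakform} for $\varphi=\eta(t)\zeta(x)$, and then for every test function,
by $C^1$ approximation with finite sums of such products. \qed

\section{Comments on the hypotheses, uniqueness}\label{sec:comments}

The $\lambda$-convexity of $D$ played no role, in agreement with
\cite[Remark 2.5]{MRS}. The minimality of $D$ on the exit served only in
Lemma~\ref{lem:step}(i). The convexity of $\Omega$ was used to keep segments in
the room in Lemma~\ref{lem:step}(iii), and to have the Poincar\'e--Wirtinger
inequality and Rellich's theorem. No regularity of $\Gamma$ was needed.

The proof gives slightly more than the statement. If $\vv^k_\tau$ is extended by
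$\UU-\nabla p^k_\tau$ where the density vanishes, then \eqref{strong} says that
the velocities $\vv_{\tau_n}(t)$ converge strongly in $L^2(\Omega)^d$ to $\uu(t)$
for a.e.\ $t$.

Like the original proof, ours does not address uniqueness. For a closed room and
a $\lambda$-convex $D$, uniqueness is proved in \cite[Theorem 2.4]{DM}, and
$\rho_\tau(t)$ then converges without extraction. We make no such claim in the
presence of an exit.

\end{document}
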